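# The best constant in Littlewood's theorem on gaps between zeros of zeta-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Littlewood proved that the gaps between ordinates of zeros of $\zeta(s)$ near height $T$ are $O(1/\log\log\log T)$, and Hall and Hayman obtained the constant $\pi/2$. We determine the best constant for Beurling zeta-functions that satisfy Riemann's functional equation and do not vanish in $\sigma>\Theta$. For $\frac78\le\Theta\le1$ it is exactly $\pi(\Theta-\frac12)$. In particular, the triple logarithm cannot be improved in these classes. For $\zeta(s)$ and Dirichlet $L$-functions, the recently established zero-free half-plane then reduces $\pi/2$ to $3\pi/8$.

## 1. Summary of Results

Write $\log_k$ for the $k$-fold logarithm. If $\gamma_1\le\gamma_2\le\cdots$ are the positive ordinates of the non-trivial zeros of a zeta-function $F$, put
$$A(F)=\limsup_{n\to\infty}\,(\gamma_{n+1}-\gamma_n)\log_3\gamma_n .$$

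**Table 1.** Unconditional upper bounds for $A(\zeta)$

| | Bound |
|---|---|
| Littlewood [4], 1924 | $32$ |
| Hall and Hayman [3], 2000 | $\pi/2=1.570\ldots$ |
| Corollary 1 | $3\pi/8=1.178\ldots$ |

Siegel [7] proved an analogue for Dirichlet $L$-functions, and Zhao [10] extended the methods of [3] and [7] to general $L$-functions. On the Riemann hypothesis the gaps are at most $(\pi+o(1))/\log_2\gamma_n$, by Goldston and Gonek [2]. Unconditionally, Littlewood's order of magnitude has never been improved.

The unconditional proofs use only the Euler product, the functional equation and growth estimates. We determine exactly how much these properties imply. For $\frac12<\Theta\le1$, let $\mathcal B(\Theta)$ be the class of functions $F$ satisfying the following conditions.

- **(B1)** For $\sigma>1$ one has $F(s)=\exp\int_{(1,\infty)}v^{-s}\,d\Pi(v)$, where $\Pi$ is a positive measure. That is, $F$ is a Beurling zeta-function.
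- **(B2)** For some integer $k\ge0$, the function $\xi_F(s)=\{s(s-1)\}^k\pi^{-s/2}\Gamma(\frac s2)F(s)$ is entire of order at most one, and $\xi_F(s)=\xi_F(1-s)$.
- **(B3)** The zeros of $\xi_F$, called the non-trivial zeros of $F$, lie in $\sigma\le\Theta$.

Classically $\zeta\in\mathcal B(1)$, and [5] shows that $\zeta\in\mathcal B(\frac78)$. Let $\mu_F(\sigma)$ be the infimum of those $b$ for which $F(\sigma+it)\ll t^b$ as $t\to\infty$.

**Theorem 1.** *Let $\frac78\le\Theta\le1$. Then*
$$\max_{F\in\mathcal B(\Theta)}A(F)=\pi\left(\Theta-\tfrac12\right).$$
*The maximum is attained by a function $F$ with $\mu_F(\sigma)=\mu_\zeta(\sigma)$ for every real $\sigma$.*

The proof works for every $\Theta\in(\frac12,1]$ such that $\zeta\in\mathcal B(\Theta)$. Thus the case $\Theta=1$, which shows that the Hall–Hayman constant is sharp in $\mathcal B(1)$, does not depend on [5]. A precedent for this kind of result is due to Diamond, Montgomery and Vorhauer [1], who used Beurling zeta-functions to show that the classical zero-free region is optimal in its natural setting.

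The upper bound is uniform in the conductor, and it also counts zeros.

**Theorem 2.** *There are absolute constants $C$ and $Q_0$ with the following property. Let $\chi$ be a primitive character modulo $q\ge1$, let $T$ be real, and suppose that $Q=q(|T|+3)\ge Q_0$. If*
$$\frac{3\pi/8}{\log_3Q-2\log_4Q}\le h\le\frac14,$$
*then $L(s,\chi)$ has at least*
$$(\log Q)\exp\left(-Ce^{3\pi/(8h)}\log\frac1h\right)$$
*non-trivial zeros with $|\gamma-T|<h/2$. In particular, it has at least one.*

**Corollary 1.** *One has $A(\zeta)\le3\pi/8$. As $q\to\infty$, every primitive $L(s,\chi)$ of conductor $q$ has a non-trivial zero with $|\gamma|\le(3\pi/16+o(1))/\log_3q$.*

The upper bounds follow from the method of [3, 4] once the zero-free half-plane is built into it. The main new ingredient is the construction of the extremal function.

These results do not determine the true size of the gaps for $\zeta(s)$. The extremal $F$ has a double pole at $1$ and a simple pole at $0$, and its measure $\Pi$ has a continuous part. By Hamburger's theorem [9, §2.13] it could not be an ordinary Dirichlet series.

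## 2. Introduction

Near height $T$ we use the coordinate $z=x+iy=s-\frac12-iT$. Reflection in the critical line is $z\mapsto z^*=-\bar z$. A multiset or measure is *symmetric* if it is invariant under this map.

We quote three results.

**(I)** No Dirichlet $L$-function, including $\zeta(s)$, vanishes in $\sigma>\frac78$. This is Theorem 1.1 of the preprint [5].

**(II)** The Riemann–von Mangoldt formula [9, Ch. IX]:
$$N(t)=\frac t{2\pi}\log\frac t{2\pi e}+\frac78+S(t)+O(1/t).$$

**(III)** Selberg's unconditional estimates [6]:
$$\int_0^XS(t)^2\,dt\ll X\log_2X,\qquad N(\sigma,X)\ll X^{1-(\sigma-1/2)/4}\log X .$$
The second is uniform for $\frac12\le\sigma\le1$. Here $N(\sigma,X)$ counts the zeros of $\zeta(s)$ with $\beta>\sigma$ and $0<\gamma\le X$.

Both halves of Theorem 1 rest on the following form of the Phragmén–Lindelöf principle.

**Lemma 1.** *Let $V\ge0$, and let $u$ be subharmonic near the rectangle $x_0\le x\le x_1$, $|y|\le k/2$.*

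**(i)** *If $u\le0$ on the boundary and $u\le-V$ on the right side, then throughout the rectangle*
$$u(z)\le-V\,\frac{\sinh(\pi(x-x_0)/k)}{\sinh(\pi(x_1-x_0)/k)}\cos\frac{\pi y}k .$$

**(ii)** *Let $x_0=-x_1$ and $k'>k$. If $u\le0$ on the horizontal sides and $u\le V$ on the vertical sides, then throughout the rectangle*
$$u(z)\le V\,\frac{\cosh(\pi x/k')\cos(\pi y/k')}{\cosh(\pi x_1/k')\cos(\pi k/(2k'))} .$$

*Proof.* In each case the right-hand side is harmonic and majorises $u$ on the boundary. ∎

Section 3 uses part (i) to force zeros into a thin horizontal strip. Section 4 uses part (ii), with duality, to move nearly all of a continuous distribution of zeros out of such a strip. Section 5 carries this out for the actual zeros of $\zeta(s)$.

## 3. Counting zeros in a thin strip

The next lemma is a quantitative form of [9, Thm. 9.14].

**Lemma 2.** *Let $0<\theta\le\frac12$. Let $\xi$ be entire of order at most one, with $\xi(s)=\omega\,\overline{\xi(1-\bar s)}$ for some $|\omega|=1$, and with all its zeros in $|\sigma-\frac12|\le\theta$. Suppose that $M\ge B\ge1$ and*
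$$\left|\frac{\xi'}{\xi}\left(\tfrac52+it\right)-M\right|\le B\qquad(|t-T|\le1).\tag{3.1}$$
*There is a constant $C=C(B)>0$ such that, if $0<h\le\frac14$ and*
$$E:=Ce^{\pi\theta/h}\log\frac1h<h\log M,\tag{3.2}$$
*then the number $n$ of zeros of $\xi$ with $|\gamma-T|<h/2$ is at least $Me^{-E}$.*

*Proof.* Put $G(z)=(\xi'/\xi)(s)-M$ and $z_\rho=\rho-\frac12-iT$, and define
$$G_0(z)=G(z)-\sum_{|\gamma-T|<h/2}\frac1{z-z_\rho}.$$
The constants in this proof depend only on $B$.

By Hadamard's factorisation, $\Re(\xi'/\xi)(s)$ and $\sum_\rho\Re(s-\rho)^{-1}$ differ by a constant. Away from the zeros, both vanish on the critical line, by the functional equation and the symmetry of the zeros. Hence they are equal. The sum removed from $G$ is also over a symmetric multiset, so by continuity
$$\Re G_0(0)=-M.\tag{3.3}$$

Taking $z=2$ and using (3.1) gives $\sum_\rho|2-z_\rho|^{-2}\ll M$. Now
$$G(z)-G(2)=\sum_\rho\left(\frac1{z-z_\rho}-\frac1{2-z_\rho}\right).$$
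For $|z|\le3$ the terms with $|z_\rho|\ge6$ contribute $O(M)$, and there are $O(M)$ other terms. Consequently, for $|z|\le3$,
$$|G(z)|\le\frac{C_1M}h\quad(x\ge\theta+h),\qquad |G_0(z)|\le\frac{C_2M}{h^2}\quad\left(|y|\le\frac{h-h^2}2\right).\tag{3.4}$$
We may assume that $C_1\ge B$ and $C_2\ge C_1+1$.

Apply Lemma 1(i) to $u=\log(h|G|/(C_1M))$ on the rectangle $\theta+h\le x\le2$, $|y|\le1$. By (3.1) we may take $V=\log M$. Since $\sinh(\pi h/2)\cos(\pi/4)/\sinh\pi>h/11$, we obtain
$$|G(z)|\le\frac{C_1}h\,M^{1-h/11}\qquad\left(x=\theta+2h,\ |y|\le\tfrac12\right).\tag{3.5}$$

Put $\varepsilon=\max(M^{-h/11},n/M)$. If $n\ge M$ there is nothing to prove, so assume that $\varepsilon<1$. Let $X=\theta+2h$ and $k=h-h^2$. On the right side of the rectangle $|x|\le X$, $|y|\le k/2$, the bound (3.5) gives
$$|G_0|\le\frac{C_1\varepsilon M}h+\frac n{2h}\le\varepsilon\,\frac{C_2M}{h^2}.$$
Apply Lemma 1(i) on this rectangle to $u=\log(h^2|G_0|/(C_2M))$, and evaluate at $z=0$. By (3.3) and (3.4),
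$$\log\frac1\varepsilon\le2\cosh\left(\frac{\pi X}k\right)\log\frac{C_2}{h^2}.$$
As $\pi X/k\le\pi\theta/h+4\pi$, the right-hand side is at most $E/11$ when $C$ is large enough. Then (3.2) gives $\varepsilon>M^{-h/11}$. Therefore $n/M=\varepsilon\ge e^{-E}$. ∎

## 4. Moving mass out of the strip

In this section and the next, fix
$$0<\theta_0<\theta_1<\theta_2<\theta\le\tfrac12,\qquad0<a\le\tfrac14 .$$
Constants may depend on these numbers, but not on $h$ or $T$. Put
$$\mathcal D=\{|x|<\theta,\ |y|<2\},\qquad R=\{|x|\le\theta_2,\ |y|\le1\},$$
$$R_h=\{z\in R:|y|\ge h/2\},\qquad K=\lfloor e^{\pi\theta_1/h}\rfloor .$$

Let $w$ map $\mathcal D$ conformally onto the unit disc, with $w(i/2)=0$ and $w'(i/2)>0$. Uniqueness of this map gives $w(z^*)=-\overline{w(z)}$. Fix $r<r_1<r_2<1$ such that $|w|\le r$ on $R$.

### 4.1. A positivity property

**Lemma 3.** *There is a constant $c>0$ such that the following holds for all small $h$. Let $P=p\circ w$, where $p$ is a polynomial of degree at most $K$. If $U=\Re P$ is non-negative on $R_h$, then*
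$$\int_{-a}^aU(iy)\,dy\ge c\,U(i/2).$$

*Proof.* If $U(i/2)=0$, then $U$ vanishes identically by the minimum principle. We may therefore normalise so that $U(i/2)+U(-i/2)=1$.

For any fixed $b>0$ and small $h$, the set $R_h$ contains the two rectangles $|x|<\theta_2$, $b<|y|<1$. Harnack's inequality in these rectangles has two consequences.

- One has $U\ll1$ on every fixed compact subset of $\{|x|<\theta_2,\ 0<|y|<1\}$.
- One has $U(iy)+U(-iy)\gg1$ for $a/2\le y\le a$.

Hence the integral of $U(iy)$ over $h/2\le|y|\le a$ is at least $2c$, for some constant $c>0$. It suffices to prove that
$$U(iy)\ge-1\qquad(|y|\le h/2),\tag{4.1}$$
since the full integral is then at least $2c-h\ge c$. We may assume that $P$ is not constant.

If $U\ge0$ on a disc with centre $z_0$ and radius $t$, then Herglotz's formula gives, inside that disc,
$$|P'(z)|\le\frac{2t\,U(z_0)}{(t-|z-z_0|)^2}.\tag{4.2}$$
Taking $z_0=i/2$ shows that $p'\ll1$ on a fixed disc $|w|\le r_0<1$. By Bernstein's growth inequality for polynomials, $p'\ll r_0^{-K}$ on the unit disc. Thus
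$$\log|P'|\le C_3K\quad\text{on }R.\tag{4.3}$$

Fix $\delta>0$ with $(\theta_2-2\delta)/(1+3\delta)\ge\theta_1$. Apply (4.2) to the discs of radius $\delta$ centred at $x\pm i(h/2+\delta)$, where $|x|\le\theta_2-\delta$. These discs lie in $R_h$, and we find that
$$|P'(z)|\le C_4h^{-2}\qquad\left(|x|\le\theta_2-\delta,\ \ y=\pm(\tfrac12+\delta)h\right).$$

Now use Lemma 1(ii) with
$$u=\log(h^2|P'|/C_4),\qquad x_1=\theta_2-\delta,\qquad k=(1+2\delta)h,\qquad k'=(1+3\delta)h .$$
By (4.3) we may take $V\ll K$. For $|x|\le\delta$ and $|y|\le k/2$ this gives
$$u(z)\le C_5K\exp\left(-\frac{\pi(\theta_2-2\delta)}{(1+3\delta)h}\right)\le C_5 .$$

So $P'\ll h^{-2}$ on the rectangle $|x|\le\delta$, $|y|\le h/2$. Since $U\ge0$ on its horizontal sides, integration in $y$ shows that $U\ge-C_6/h$ throughout it. Apply Lemma 1(ii) to $-U$ on this rectangle, with $k=h$ and $k'=2h$. The result is
$$-U(iy)\le C_7h^{-1}e^{-\pi\delta/(2h)}\qquad(|y|\le h/2),$$
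which proves (4.1) for small $h$. ∎

### 4.2. A quadrature formula

**Lemma 4.** *There is $h_0\in(0,\frac14)$ such that, for $0<h\le h_0$, there are symmetric positive measures $\nu_1,\nu_2$ and a number $c'\in[c/2,c]$ with*
$$\int_{-a}^a\phi(iy)\,dy=c'\phi(i/2)+\int\phi\,d\nu_1+\int\phi\,d\nu_2\tag{4.4}$$
*for every $\phi$ holomorphic in $\mathcal D$. The measure $\nu_1$ is supported on at most $4K+2$ points of $R_h$. The measure $\nu_2$ has a continuous density on the curve $|w|=r_1$, and its mass is at most $\exp(-e^{\pi\theta_0/h})$.*

*Proof.* We begin with the convexity argument behind Tchakaloff's theorem [8]. The functions $\Re(p\circ w)$ with $\deg p\le K$ form a real vector space of dimension $2K+1$. In its dual, consider the convex cone generated by evaluations at points of $R_h$. This cone is closed, because $R_h$ is compact and the space contains the constants.

By Lemma 3 and the separation theorem, the cone contains the functional
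$$U\mapsto\int_{-a}^aU(iy)\,dy-cU(i/2).$$
By Carathéodory's theorem, this functional is represented by a positive measure on at most $2K+1$ points of $R_h$. The space and the functional are invariant under reflection, so the reflected measure also represents it. Let $\nu_1$ be the average of the two measures. Its mass is $2a-c$.

For $k\ge1$ put
$$e_k=\int_{-a}^aw(iy)^k\,dy-\int w^k\,d\nu_1 .$$
Then $e_k=0$ for $k\le K$. For every $k$ one has $|e_k|\le r^k$ and $\bar e_k=(-1)^ke_k$.

Let $\varepsilon=2\sum_{k>K}(r/r_1)^k$. On the curve $w=r_1e^{i\psi}$, define
$$d\nu_2=\left(\varepsilon+2\Re\sum_{k>K}e_kr_1^{-k}e^{-ik\psi}\right)\frac{d\psi}{2\pi}.$$
This measure is positive and symmetric, it has mass $\varepsilon$, and $\int w^k\,d\nu_2=e_k$ for all $k\ge1$.

With $c'=c-\varepsilon$, the identity (4.4) therefore holds for $\phi=w^k$ and every $k\ge0$. The general case follows on expanding $\phi$ in powers of $w$. Finally, $\varepsilon\ll(r/r_1)^K$ and $\theta_1>\theta_0$. Hence, for small $h$, both $\varepsilon\le c/2$ and $\varepsilon\le\exp(-e^{\pi\theta_0/h})$. ∎

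## 5. From measures to zeros

Let $Z=Z(T)$ be the symmetric multiset of the points $\rho-\frac12-iT$, where $\rho$ runs over the zeros of $\zeta(s)$ with $|\gamma-T|\le a$.

**Lemma 5.** *Let $\eta>0$. There are arbitrarily large $T$ for which $Z\subset R$, $\#Z\le a\log T$, and the following holds. Whenever $\pi\theta_0/\log_3T\le h\le h_0$, there is a symmetric multiset $Z'\subset\mathcal D$ such that*

**(i)** $\#Z'=\#Z$ *and* $\sum_{Z'}z=\sum_Zz$;

**(ii)** $\left|\sum_Z\phi-\sum_{Z'}\phi\right|\le\eta\sup_{\mathcal D}|\phi|$ *for every bounded holomorphic $\phi$ on $\mathcal D$;*

**(iii)** *fewer than $(\log T)\exp(-e^{\pi\theta_0/h})$ points of $Z'$ lie in $|y|<h/2$.*

When $h=\pi\theta_0/\log_3T$ the bound in (iii) equals $1$, so the strip contains no point of $Z'$.

The proof occupies the rest of this section. Write
$$\lambda=\frac1{2\pi}\log\frac T{2\pi},\qquad L=\log_2T,\qquad H=K+L,\qquad\|\phi\|=\max_{|w|\le r_2}|\phi| .$$
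Since $K\le L^{\theta_1/\theta_0}$, we have $\log H\ll\log L$. By Cauchy's estimate, $\phi$ and $\phi'$ are $O(\|\phi\|)$ on $|w|\le r_1$.

### 5.1. Choice of $T$

Consider the quantity
$$|S(T-a)|+|S(T+a)|+\int_{-a}^a|S(T+y)|\,dy+\sum_{|\gamma-T|\le a}\left|\beta-\tfrac12\right| .\tag{5.1}$$
By (III),
$$\sum_{0<\gamma\le3X}|\beta-\tfrac12|=2\int_{1/2}^1N(\sigma,3X)\,d\sigma\ll X .$$
Together with the mean square of $S(t)$, this shows that the mean of (5.1) over $X\le T\le2X$ is $O(\sqrt{\log_2X})$. Also by (III), the set of $T\in[X,2X]$ with $Z\not\subset R$ has measure $o(X)$.

We may therefore choose arbitrarily large $T$ such that $Z\subset R$, the quantity (5.1) is at most $L$, and neither of $T\pm a$ is an ordinate.

Replacing each $z\in Z$ by $i\,\Im z$ changes $\sum_Z\phi$ by $O(L\|\phi\|)$. By (II), the function $N(T+y)-\lambda y-S(T+y)$ is constant on $|y|\le a$, up to $O(1/T)$. Integration by parts now gives
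$$\sum_Z\phi=\lambda\int_{-a}^a\phi(iy)\,dy+O(L\|\phi\|).\tag{5.2}$$
In particular, $\#Z=2a\lambda+O(L)\le a\log T$.

### 5.2. Rounding

Form a symmetric multiset $Z_1$ from three kinds of points.

1. Take each atom $z$ of $\nu_1$ with multiplicity $\lfloor\lambda\nu_1(\{z\})\rfloor$. The sum of $\phi$ over these points is $\lambda\int\phi\,d\nu_1+O(K\|\phi\|)$.

2. Cut the half-curve $|w|=r_1$, $\Re w>0$ into consecutive arcs of $\lambda\nu_2$-mass one, leaving a final arc of mass less than one. Take one point from each full arc, together with its reflection. The arcs have bounded total length, so the sum of $\phi$ over these points is $\lambda\int\phi\,d\nu_2+O(\|\phi\|)$.

3. Take $n$ copies of $i/2$, where $n$ is chosen so that $\#Z_1=\#Z$. Putting $\phi=1$ in (4.4) and (5.2) shows that $n=c'\lambda+O(H)\asymp\log T$.

Only points of the second kind can lie in $|y|<h/2$. There are at most $\lambda\exp(-e^{\pi\theta_0/h})$ of them, so $Z_1$ satisfies (iii). By (4.4) and (5.2),
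$$\left|\sum_Z\phi-\sum_{Z_1}\phi\right|\le C_8H\|\phi\| .\tag{5.3}$$

### 5.3. Removing the rounding error

We reduce the error in (5.3) to $o(1)$ by splitting the multiple point at $i/2$. Put
$$d_k=\sum_Zw^k-\sum_{Z_1}w^k .$$
Then $d_0=0$, $|d_k|\le C_8Hr_2^k$ and $\bar d_k=(-1)^kd_k$. Set
$$m=\lfloor L^{1/3}\rfloor,\qquad\ell=\left\lfloor\frac{n-1}m\right\rfloor,\qquad\tau=\left(\frac{C_8H}\ell\right)^{1/m}.$$
Since $\log\ell\sim L$, we have $\log\tau\sim-L^{2/3}$.

By Newton's identities there is a unique multiset $\{\omega_1,\dots,\omega_m\}$ with
$$\sum_{j=1}^m\omega_j^k=\frac{d_k}\ell\qquad(1\le k\le m).$$
By uniqueness it is invariant under $\omega\mapsto-\bar\omega$.

As $|d_k/\ell|\le\tau^m\le\tau^k$, Newton's identities show inductively that the $k$th elementary symmetric function of the $\omega_j$ has modulus at most $\tau^k$. The leading term of $\prod_j(\omega-\omega_j)$ therefore exceeds the sum of the moduli of the other terms when $|\omega|\ge2\tau$. Hence $|\omega_j|<2\tau$ for every $j$.

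Replace $\ell m$ of the copies of $i/2$ in $Z_1$ by $\ell$ copies of each point $w^{-1}(\omega_j)$. Call the resulting symmetric multiset $Z_2$. The sums of $w^k$ over $Z$ and $Z_2$ agree for $0\le k\le m$, while
$$\sum_{k>m}\left|\sum_Zw^k-\sum_{Z_2}w^k\right|\ll Hr_2^m+\ell m(2\tau)^{m+1}\ll Hr_2^m+Hm2^m\tau=o(1).$$
The Taylor coefficients of $\phi\circ w^{-1}$ are bounded by $\sup_{\mathcal D}|\phi|$. Therefore
$$\left|\sum_Z\phi-\sum_{Z_2}\phi\right|\le o(1)\sup_{\mathcal D}|\phi|,\tag{5.4}$$
uniformly in $\phi$ and $h$ as $T\to\infty$.

In particular $\sum_Zz-\sum_{Z_2}z=o(1)$, and this number is purely imaginary by symmetry. Add it to one of the remaining copies of $i/2$, and call the result $Z'$.

The multiset $Z'$ is symmetric and satisfies (i). It still satisfies (5.4), by Cauchy's estimate near $i/2$, and this gives (ii) for large $T$. Every point moved in this subsection stays within $o(1)$ of $i/2$, so (iii) is preserved. This proves Lemma 5. ∎

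## 6. Conclusion

### 6.1. The upper bounds

Let $\chi$ be primitive, with $\chi(-1)=(-1)^{\mathfrak a}$ and $\mathfrak a\in\{0,1\}$. Take
$$\xi(s)=(q/\pi)^{s/2}\,\Gamma\!\left(\tfrac{s+\mathfrak a}2\right)L(s,\chi),$$
multiplied by $s(s-1)$ when $q=1$. Stirling's formula gives (3.1) with $M=\frac12\log Q$ and an absolute constant $B$. By (I) and the functional equation we may take $\theta=\frac38$.

When $h=\pi\theta/(\log_3Q-2\log_4Q)$, one has
$$E\ll\frac{\log_2Q\,\log_4Q}{(\log_3Q)^2},\qquad h\log M\asymp\frac{\log_2Q}{\log_3Q}.$$
So (3.2) holds for large $Q$, and by monotonicity it holds for every larger $h\le\frac14$. Lemma 2 now proves Theorem 2 and Corollary 1.

If $F\in\mathcal B(\Theta)$, then $F'/F$ is bounded on $\sigma=\frac52$ by (B1). Hence Lemma 2 applies to $\xi_F$ with $\theta=\Theta-\frac12$, $M=\frac12\log T$ and $B=B(F)$. The same calculation gives $A(F)\le\pi(\Theta-\frac12)$.

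### 6.2. The extremal function

Let $\theta=\Theta-\frac12$. For $j=1,2,\dots$ apply Lemma 5 with
$$\theta_0=\frac{j\theta}{j+1},\qquad a=\frac1{4j},\qquad\eta=\frac{2^{-j}}{36},$$
and with any admissible $\theta_1,\theta_2$. Choose the height $T_j$ so large that $T_1>100$, $T_j>2T_{j-1}$ for $j\ge2$, and
$$h_j:=\frac{j}{j+1}\cdot\frac{\pi\theta}{\log_3T_j}\le\min(h_0,a).$$
Let $Z_j$ and $Z_j'$ be the resulting multisets. Define
$$\Phi_j(s)=\frac{\prod_{z\in Z_j'}(s-\frac12-iT_j-z)}{\prod_{z\in Z_j}(s-\frac12-iT_j-z)},\qquad\Phi(s)=\prod_{j\ge1}\Phi_j(s)\Phi_j(1-s),$$
and
$$F(s)=\frac{(s-\frac12)^2}{s(s-1)}\,\Phi(s)\,\zeta(s).$$

For $|s-\frac12-iT_j|\ge T_j/5$ we have
$$\log\Phi_j(s)\ll\frac{\log T_j}{T_j},\tag{6.1}$$
with an absolute implied constant. So the product converges to a meromorphic function. Since $Z_j$ and $Z_j'$ are symmetric and of equal size, $\Phi_j(1-s)=\overline{\Phi_j(\bar s)}$.

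Every pole of $\Phi$ is cancelled by a zero of $\zeta$. With $k=2$, the function $\xi_F$ is therefore entire, and it satisfies $\xi_F(s)=\xi_F(1-s)$. Condition (B3) holds because $\zeta\in\mathcal B(\Theta)$ and $Z_j'\subset\mathcal D$.

### 6.3. Positivity of $\Pi$

For $u\ge0$ put
$$\Delta_j(u)=\sum_{Z_j}e^{uz}-\sum_{Z_j'}e^{uz}.$$
Lemma 5(i) gives $\Delta_j(0)=\Delta_j'(0)=0$. Lemma 5(ii), applied to $z^2e^{uz}$, gives $|\Delta_j''(u)|\le9\eta\cosh(u/2)$. Integrating twice,
$$|\Delta_j(u)|\le2^{-j}\left(\cosh\tfrac u2-1\right).\tag{6.2}$$

Recall that, when $\sigma>\max(\Re\alpha,\Re\beta)$,
$$\log\frac{s-\beta}{s-\alpha}=\int_0^\infty(e^{\alpha u}-e^{\beta u})e^{-su}\,\frac{du}u .$$
Applying this to each factor of $F/\zeta$ gives, for $\sigma>1$,
$$\log F(s)=\log\zeta(s)+2\int_0^\infty e^{(1/2-s)u}\left\{\cosh\tfrac u2-1+\sum_{j\ge1}\Re\left(e^{iT_ju}\Delta_j(u)\right)\right\}\frac{du}u .$$
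By (6.2), the interchange of sum and integral is justified, and the expression in braces lies between $0$ and $2(\cosh\frac u2-1)$. The substitution $v=e^u$ and the Euler product for $\zeta(s)$ now give (B1).

### 6.4. Growth

Fix $0<\delta<1$ and let $|s_0|\to\infty$. We claim that, for some radius $t\in[\delta,2\delta]$,
$$\log|\Phi(s)|=o(\log|s_0|)\quad\text{on }|s-s_0|=t.\tag{6.3}$$

The discs of radius $T_j/4$ about the points $\frac12\pm iT_j$ are disjoint. By (6.1), the factors whose disc does not contain $s_0$ contribute $O(1)$ in total. At most one factor remains. It has $T_j\asymp|s_0|$, and so it has $O(j^{-1}\log T_j)=o(\log|s_0|)$ zeros and poles.

Pair each of its zeros $\beta$ with a pole $\alpha$. Then $|\alpha-\beta|\le6$, so
$$\left|\log\left|\frac{s-\beta}{s-\alpha}\right|\right|\le\log\left(1+\frac6{|s-\alpha|}\right)+\log\left(1+\frac6{|s-\beta|}\right).$$
On the circle $|s-s_0|=t$ we have $|s-\alpha|\ge\big|t-|\alpha-s_0|\big|$, and likewise for $\beta$. The mean of $\log(1+6/|t-b|)$ over $\delta\le t\le2\delta$ is $O_\delta(1)$, uniformly in real $b$. Averaging over $t$ proves (6.3).

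By (6.3) and the maximum principle, $\xi_F$ has order at most one. Hence $F\in\mathcal B(\Theta)$.

For the same reason, in any fixed vertical strip each of $|F(s_0)|$ and $|\zeta(s_0)|$ is at most $|s_0|^{o(1)}$ times the maximum modulus of the other function on $|s-s_0|\le2\delta$. In particular $F$ has polynomial growth in vertical strips. By the Phragmén–Lindelöf theorem, $\mu_F$ and $\mu_\zeta$ are continuous and the bounds defining them are locally uniform in $\sigma$. Letting $\delta\to0$ gives $\mu_F=\mu_\zeta$.

Finally, Lemma 5(iii) and the inequality $h_j\le 1/(4j)$ show that $F$ has no zero with $|\gamma-T_j|<h_j/2$. By §6.1, the ordinates on either side of this interval are $T_j+o(1)$. Since $h_j\log_3T_j\to\pi\theta$, it follows that $A(F)\ge\pi(\Theta-\frac12)$. This completes the proof of Theorem 1. ∎

## 7. Improvements

A zero-free half-plane $\sigma>\Theta$ with $\frac12<\Theta<\frac78$ would replace $3\pi/8$ by $\pi(\Theta-\frac12)$, with no change to the proof. Better bounds for $\mu_\zeta$ cannot do this through (B1)–(B3) alone, because the extremal function satisfies the Lindelöf hypothesis if $\zeta(s)$ does.

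The double exponential in Lemma 2 is also sharp. Let $h(T)\to0$ with $h(T)\ge\pi\theta/\log_3T$, and take $h_j=h(T_j)$ in §6.2. By Lemma 5(iii), the resulting $F\in\mathcal B(\Theta)$ has fewer than
$$(\log T_j)\exp\left(-e^{(\pi\theta-o(1))/h_j}\right)$$
zeros with $|\gamma-T_j|<h_j/2$.

Whether $A(\zeta)=0$ can be proved unconditionally remains open. By Theorem 1, a proof must use a property of $\zeta(s)$ beyond its membership of $\mathcal B(\frac78)$ and bounds for $\mu_\zeta$.
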